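\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PGL}{\mathrm{PGL}_2(\F_p)}
\newcommand{\PSL}{\mathrm{PSL}_2(\F_p)}
\newcommand{\Sc}{\mathcal{S}_{2c}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sign}{sign}

\title{On concordance orders of alternating 3-braid closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The slice--ribbon conjecture for 3-braid knots has been reduced to a single family of alternating knots, only finitely many of which were known not to be slice. We prove that almost all knots in this family have infinite order in the topological concordance group, and that almost all of the palindromic ones have order exactly two. We also exhibit infinitely many non-slice Turk's head knots in the family.
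\end{abstract}
\maketitle

\section{Introduction}

Let $\sigma_1,\sigma_2$ be the Artin generators of $B_3$. An alternating braid $\sigma_1^{a_1}\sigma_2^{-b_1}\cdots\sigma_1^{a_n}\sigma_2^{-b_n}$ with all $a_i,b_i\geqslant1$ is recorded by its \emph{associated string} $(2^{[a_1-1]},b_1+2,\dots,2^{[a_n-1]},b_n+2)$, where $2^{[x]}$ stands for $x$ consecutive 2s. Strings are taken up to rotation and reversal. This paper concerns the family $\Sc$ of strings
\[
(3+x_1,2^{[x_2]},3+x_3,\dots,3+x_{2l+1},2^{[x_1]},3+x_2,\dots,3+x_{2l},2^{[x_{2l+1}]}),\qquad l\geqslant 0,\ x_i\geqslant0.
\]
We call such a string \emph{palindromic} if some rotation of its \emph{$\mathbf{x}$-string} $[x_1,\dots,x_{2l+1}]$ reads the same backwards. Unless stated otherwise, slice discs and concordances are locally flat, and $\mathcal{C}$ is the topological concordance group. All of our results therefore hold in the smooth category too.

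By work of Lisca~\cite{Lis}, Simone~\cite{Sim} and Brejevs~\cite{Bre}, a smoothly slice 3-braid knot is ribbon unless, possibly, its string lies in $\Sc$; see~\cite[Section~1.2]{BS}. The knots in $\Sc$ are amphichiral, their double branched covers bound rational balls, and infinitely many of them are ribbon. Twisted Alexander polynomials have been used to obstruct sliceness for seven of them. These are the Turk's head knots with strings $(3^{[n]})$ for $n=7$~\cite{Sar} and $n=11,17,23$~\cite{AMMMPS}, and three knots with 18 crossings~\cite{Bre}, with which Brejevs concludes the classification up to 20 crossings.\footnote{We do not use this last computation. The list of invariant metabolisers in Section~4.4 of the arXiv version of~\cite{Bre} appears to be incomplete: for the first knot, the linking form given there also vanishes on the submodule generated by $a+b$.} All seven are palindromic. The census of Dunfield and Gong~\cite{DG} also concerns bounded crossing number. Brejevs and Simone~\cite[Section~1.2]{BS} leave open whether $\Sc$ contains infinitely many non-slice members, and Lisca~\cite{Lis} asks for the concordance orders in a family that contains these knots. We answer the first question, and answer the second for almost every knot in $\Sc$.

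\begin{thm}\label{thm:main}
Consider the strings in $\Sc$ whose braid has $2N$ crossings and closes to a knot. This forces $N$ to be odd. As $N\to\infty$ through odd integers:
\begin{enumerate}[label=(\alph*)]
\item the proportion of these strings whose knot has infinite order in $\mathcal{C}$ tends to $1$;
\item among the palindromic strings, the proportion whose knot has order exactly two in $\mathcal{C}$ tends to $1$.
\end{enumerate}
Moreover, the subgroup of $\mathcal{C}$ generated by the knots in $\Sc$ contains $\Z^\infty$, and the palindromic knots generate a copy of $(\Z/2)^\infty$.
\end{thm}

This falls short of a complete classification. We do not determine the exceptional strings, so the slice--ribbon conjecture for 3-braid knots remains open, and we say nothing about the three-component links in $\Sc$.

In Section~\ref{sec:words} we describe $\Sc$ by words and find characters on the 8-fold branched covers of its knots. In Section~\ref{sec:obstruction} we derive a criterion for infinite order from Casson--Gordon invariants. As in Livingston's construction of amphichiral knots of infinite order~\cite{Liv}, it separates the eigenspaces of the deck transformation, and it uses distinct primes to obtain independence. In Section~\ref{sec:twisting} we compute how the invariants respond to a local change of the word, in the spirit of the estimates of Gambaudo and Ghys~\cite{GG} for signatures of braids. Section~\ref{sec:count} proves Theorem~\ref{thm:main} by combining equidistribution in finite quotients, as used by Dunfield and Thurston~\cite{DT}, with Erd\H{o}s's antichain argument~\cite{Erd}. Since that proof names no particular knot, in Section~\ref{sec:turk} we deduce an explicit infinite family of non-slice knots from~\cite{AMMMPS}.

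\section{Words and characters for $\Sc$}\label{sec:words}

\subsection{Words}\label{subsec:words}
By a \emph{word} we mean a word in the two letters $\sigma_1$ and $\sigma_2^{-1}$. Let $\iota$ be the automorphism of $B_3$ exchanging these letters, let $x^r$ be the braid $x$ read backwards, and put $\delta=\sigma_1\sigma_2\sigma_1$. Then $\delta^2$ is central, $\iota(\delta)=\delta^{-1}$ and
\begin{equation}\label{eq:rev}
x^r=\delta\,\iota(x)^{-1}\delta^{-1}.
\end{equation}
Write $K(w)$ for the closure of $w\,\iota(w)$. The $\mathbf{x}$-string $[x_1,\dots,x_{2l+1}]$ corresponds to
\[
w=\sigma_2^{-(x_1+1)}\sigma_1^{x_2+1}\cdots\sigma_2^{-(x_{2l+1}+1)}.
\]
Conversely, for any nonempty word $w$, some rotation of $w\,\iota(w)$ has this form. Thus $\Sc$ consists of the strings of the links $K(w)$, and the palindromic strings are those arising from words with $w=w^r$.

The permutation of $w\,\iota(w)$ is the square of that of $w\delta$. Hence $K(w)$ is a knot exactly when $w$ has odd length and $w$ and $\delta$ induce different transpositions. The mirror image of $K(w)$ is the closure of $\iota(w)\,w$, which is $K(w)$ again. If $w=w^r$, then the reverse of $K(w)$ is also the closure of $\iota(w)\,w$, so $K(w)$ has order at most two.

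Rotating $w\,\iota(w)$ by one letter replaces $w=xw'$ by $w'\iota(x)$. A string with $2N$ crossings therefore comes from at most $4N$ words. It comes from at least $2N$ words unless $w\,\iota(w)$ is a proper power, which happens for at most $N2^{2N/3}$ words. Reversal acts as a reflection on a rotation orbit that contains a palindrome, so a palindromic string comes from one or two palindromes. It thus suffices to prove (a) and (b) with words of length $N$ in place of strings.

\subsection{Characters}
Let $p\equiv9\pmod{16}$ be prime, so that $p\geqslant41$, and let $t\in\F_p^\times$ have order $8$. Then $t$ and $-t$ are non-squares of order $8$. Let $G$ be the group of maps $y\mapsto t^jy+z$ of $\F_p$; we call $t^j$ the \emph{multiplier} of such a map.

Let $D$ be a disc with three marked points, and let $\mu_1,\mu_2,\mu_3$ be the standard generators of the fundamental group of their complement. Given $d=(d_1,d_2)\in\F_p^2$, send $\mu_1,\mu_2,\mu_3$ to the maps $g_1,g_2,g_3\in G$ with multiplier $t$ and fixed points $-d_1,0,d_2$. Every triple of maps with multiplier $t$ is conjugate by a translation to exactly one of these. In the Artin action, $\sigma_i$ replaces $(g_i,g_{i+1})$ by $(g_ig_{i+1}g_i^{-1},g_i)$. On row vectors $d$ this gives the Burau representation $\rho=\rho_t$, with
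\[
\rho(\sigma_1)=\begin{pmatrix}-t&1\\0&1\end{pmatrix},\qquad
\rho(\sigma_2)=\begin{pmatrix}1&0\\t&-t\end{pmatrix},\qquad
J:=\rho(\delta)=\begin{pmatrix}0&-t\\-t^2&0\end{pmatrix}.
\]
Note that $\rho(\sigma_i^8)=I$.

Write $\Sigma(K)$ for the 8-fold cyclic branched cover of a knot $K$. Suppose that $K$ is the closure of $\beta$ and that $d\rho(\beta)=d$. Then $\beta$ conjugates $(g_1,g_2,g_3)$ by a translation. This translation commutes with $g_1g_2g_3$, so it is trivial, and we obtain a homomorphism $\pi_1(S^3\setminus K)\to G$. Loops whose linking number with $K$ is divisible by $8$ are sent to translations, and this defines a character $\chi_d\colon H_1(\Sigma(K))\to\F_p$. As usual, $d\mapsto\chi_d$ identifies the fixed space of $\rho_t(\beta)$ with the $t$-eigenspace of the deck transformation on $\mathrm{Hom}(H_1(\Sigma(K)),\F_p)$.

We let matrices act on the right on the set $\mathbb{P}^1$ of lines in $\F_p^2$. Put
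\[
C=\begin{pmatrix}1+t&-1\\t&-1-t\end{pmatrix},\qquad M(w)=\rho(w)C,\qquad
Z=\{[d_1:d_2] \mid (d_1+td_2)^8=(d_1+d_2)^8\}.
\]
The set $Z\subset\mathbb{P}^1$ has eight elements, one of which is $L_*=[1+t:-2]$.

\begin{lem}\label{lem:matrices}
\begin{enumerate}[label=(\roman*)]
\item In $\PGL$, the elements $C$ and $J$ are commuting involutions. With $R=JC$, we have $\rho(\iota(x))=C\rho(x)C$ and $\rho(x^r)=R\rho(x)^{-1}R$ in $\PGL$.
\item $\rho(w\,\iota(w))=I$ if and only if $M(w)$ has order two in $\PGL$.
\item $J$ fixes no line.
\item For all but finitely many $p$, we have $L_*\notin ZC$ for every $t$ of order $8$.
\end{enumerate}
\end{lem}
\begin{proof}
Direct calculation gives $C^2=(1+t+t^2)I=-\det(C)I$ and $C\rho(\sigma_1)C^{-1}=-t\rho(\sigma_2^{-1})$. It follows that $C\rho(x)C^{-1}=\det\rho(x)\cdot\rho(\iota(x))$ for all $x$. Together with $J^2=t^3I$, $\iota(\delta)=\delta^{-1}$ and~\eqref{eq:rev}, this proves (i). It also gives $\rho(w\,\iota(w))=-M(w)^2/\det M(w)$. By the Cayley--Hamilton theorem this equals $I$ exactly when $M(w)$ has trace zero, which is (ii). Part (iii) holds because $t^3$ is not a square.

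Finally, $L_*C=[1+t^2:1+t]$ lies in $Z$ exactly when $(1+t+2t^2)^8=(2+t+t^2)^8$. For the complex number $t=e^{\pi i/4}$ we have $1+t+2t^2=t^2\,\overline{(2+t+t^2)}$, and the argument of $2+t+t^2$ lies strictly between $\pi/8$ and $\pi/4$. The difference of the two eighth powers is therefore a nonzero algebraic integer, and (iv) holds whenever $p$ does not divide its norm.
\end{proof}

Let $\mathcal{P}$ be the set of primes $p\equiv9\pmod{16}$ for which (iv) holds. By Dirichlet's theorem, $\sum_{p\in\mathcal{P}}1/p=\infty$. For each $p\in\mathcal{P}$ fix an element $t_p$ of order $8$, and call $w$ \emph{$p$-admissible} if $\rho_{t_p}(w\,\iota(w))=I$. The linking form of $\Sigma(K)$ pairs the $t$- and $t^{-1}$-eigenspaces of the $p$-primary homology nonsingularly. So if $w$ is $p$-admissible and $K(w)$ is a knot, then $\rho_t(w\,\iota(w))=I$ for both $t=t_p$ and $t=t_p^{-1}$.

\section{A criterion for infinite order}\label{sec:obstruction}

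Put $\zeta=e^{2\pi i/p}$, and regard an $\F_p$-valued character $\chi$ as the unitary character $\zeta^\chi$. We use two invariants of Casson and Gordon~\cite{CG}. The first is the signature defect $\sigma(Y,\chi)$ of a closed 3-manifold. If $\chi$ extends over a cobordism $W$ from $Y$ to $Y'$, then
\[
\sigma(Y',\chi)-\sigma(Y,\chi)=\sign_\chi W-\sign W .
\]
The second is the averaged signature at $1$ of their Witt class for the 8-fold cover of $K$, which we denote by $\tau(K,\chi)\in\mathbb{Q}$.

\begin{thm}\label{thm:CG}
Let $\chi$ denote an $\F_p$-valued character on $H_1(\Sigma(K))$.
\begin{enumerate}[label=(\roman*)]
\item \cite{CG,KL} If $K$ is slice, then $H_1(\Sigma(K))$ has a subgroup $P=P^\perp$, invariant under the deck transformation, such that $\tau(K,\chi)=0$ whenever $\chi$ vanishes on $P$.
\item \cite{Gil,Lit} $\tau(K\#K',\chi\oplus\chi')=\tau(K,\chi)+\tau(K',\chi')$.
\item \cite[Sections~2.3 and~3]{FG} $|\tau(K,\chi)-\sigma(\Sigma(K),\chi)|\leqslant\dim H_1(\Sigma(K);\C_\chi)+1$.
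\end{enumerate}
\end{thm}

Part (iii) is stated in~\cite{FG} for double covers. Its proof uses only that the cyclic cover of the $0$-surgery on $K$ is obtained from the branched cover by one surgery, so it applies here unchanged. Since $\tau(K,0)$ changes sign under mirroring, it vanishes for every knot $K(w)$ and for its reverse.

Let $w$ be $p$-admissible, let $K=K(w)$ be a knot, and let $t=t_p^{\pm1}$. For $L\in\mathbb{P}^1$ define
\[
f_t(L)=\frac1{p-1}\sum_{d\in L\setminus\{0\}}\tau(K,\chi_d),\qquad F_t=\sum_{L\in\mathbb{P}^1}f_t(L).
\]
We consider two conditions, each required for both values of $t$ and all lines $L,L'$, possibly equal:
\[
\text{(A)}\quad f_t(L)\neq0,\qquad\qquad\text{(B)}\quad f_t(L)+f_t(L')-\frac2pF_t\neq0.
\]

\begin{prop}\label{prop:criterion}
Let $K'$ be a knot, possibly trivial, with $\tau(K',0)=0$ and $p\nmid|H_1(\Sigma(K'))|$. If (A) holds, then $K\#K'$ is not slice. If (A) and (B) hold, then $nK\#K'$ is not slice for any $n\geqslant1$.
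\end{prop}
\begin{proof}
Suppose that $nK\#K'$ is slice, and take $P$ as in Theorem~\ref{thm:CG}(i). Since $8\mid p-1$, the $p$-primary homology of the cover splits into eigenspaces $\mathcal{H}_t$, and $P$ splits accordingly. For $t=t_p^{\pm1}$ the group $\mathcal{H}_t$ has rank $2n$, and $P_t$ is dual to $\mathcal{H}_{t^{-1}}/P_{t^{-1}}$. Hence
\[
2n\leqslant\rank(\mathcal{H}_t/P_t)+\rank P_t=\rank(\mathcal{H}_t/P_t)+\rank(\mathcal{H}_{t^{-1}}/P_{t^{-1}}).
\]
So for one of the two values of $t$, the $t$-eigencharacters vanishing on $P$ form a subspace $U\subset(\F_p^2)^n$ of dimension at least $n$. Let $\ell_1,\dots,\ell_n\colon U\to\F_p^2$ be the projections. Put $f(d)=f_t([d])$ for $d\neq0$, and $f(0)=0$. Applying Theorem~\ref{thm:CG}(i) and (ii) to the nonzero multiples of $x\in U$ and averaging, we get
\begin{equation}\label{eq:vanish}
\sum_{i=1}^nf(\ell_i(x))=0\qquad\text{for all }x\in U.
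\end{equation}
For $n=1$ this contradicts (A).

In general, let $V_i\subset U^*$ be the space of functionals that factor through $\ell_i$. For nonzero $\xi\in U^*$, summing over one line at a time gives
\[
\frac p{|U|}\sum_{x\in U}f(\ell_i(x))\,\zeta^{-\xi(x)}=
\begin{cases}
0&\text{if }\xi\notin V_i,\\
-f_t(L)&\text{if }\xi\in V_i,\ \dim V_i=1,\ L=\ell_i(U),\\
f_t(L)-F_t/p&\text{if }\xi\in V_i,\ \dim V_i=2,\ L=\ell_i(\ker\xi).
\end{cases}
\]
By~\eqref{eq:vanish}, the sum of these numbers over $i$ is zero. The $V_i$ span $U^*$, so we may choose a basis of $U^*$ inside their union. If some basis element lies in only one $V_i$, this contradicts either (A) or the case $L=L'$ of (B). Otherwise
\[
2n\leqslant2\dim U\leqslant\sum_i\dim V_i\leqslant2n.
\]
Then every $V_i$ has dimension two and every basis element lies in exactly two of them, which contradicts (B).
\end{proof}

\section{Changing the invariants by twisting}\label{sec:twisting}

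Fix $p\in\mathcal{P}$ and $t=t_p^{\pm1}$. Our aim is to find a substitution in $w$ that preserves admissibility and moves the expressions in (A) and (B) in a known direction. There are three steps.
\begin{enumerate}[label=\arabic*.]
\item Compute the twisted intersection numbers of the curves along which $\sigma_1^8$ and $\sigma_2^8$ twist.
\item Deduce how $\tau$ changes when a long product of these twists is inserted into a braid.
\item Realise such insertions by substituting one word for another of the same length.
\end{enumerate}

\subsection{Twisted intersection numbers}
Let $S$ be the 8-fold cyclic cover of $D$ branched over the marked points. It has connected boundary and $b_1(S)=14$. If $K$ is the closure of $\beta\in B_3$, then $\Sigma(K)$ has an open book with page $S$ whose monodromy is the lift of $\beta$. In particular, the bound in Theorem~\ref{thm:CG}(iii) is at most $15$.

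For $i=1,2$ let $c_i\subset D$ be the curve around the $i$th and $(i+1)$st marked points, so that $\sigma_i^2$ is the Dehn twist along $c_i$. The preimage of $c_i$ consists of two curves $c_i^0,c_i^1$, each covering it four times, and $\sigma_i^8$ lifts to the product of the Dehn twists along these two curves. Every $d\in\F_p^2$ defines a character on $S$, which is trivial on the curves $c_i^a$ because $(g_ig_{i+1})^4=1$. Let $H(d)$ be the $2\times2$ matrix of twisted intersection numbers $\langle c_1^a,c_2^b\rangle$. Its singular values do not depend on the choice of lifts of the curves.

\begin{lem}\label{lem:rank}
For $d\neq0$, the matrix $H(d)$ has rank $1$ if $[d]\in Z$ and rank $2$ otherwise. The matrix of untwisted intersection numbers has rank $1$.
\end{lem}
\begin{proof}
The curves $c_1$ and $c_2$ meet in two points $e,e'$ of opposite signs. Base loops at $e$, so that $c_1=\mu_1\mu_2$ and $c_2=\mu_2\mu_3$. The bigon containing the second marked point is bounded by arcs $\alpha_i\subset c_i$ from $e$ to $e'$, and $\mu_2=\alpha_2\alpha_1^{-1}$. The maps $g_1g_2$ and $g_2g_3$ have multiplier $t^2$, and their fixed points are
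\[
m_1=-\frac{d_1}{1+t}\qquad\text{and}\qquad m_2=\frac{td_2}{1+t}.
\]

Consider the $G$-cover of $D$ defined by $d$. Identify its fibre over $e$ with $G$, and transport this identification to $e'$ along $\alpha_1$. Let $X_i^a\subset G$ be the set of maps that fix $m_i$ and have multiplier $t^j$ with $j\equiv a\pmod 2$. This is a coset of $\langle g_ig_{i+1}\rangle$, and it determines a lift of $c_i^a$. The lift of $c_1^a$ meets both fibres in $X_1^a$. The lift of $c_2^b$ meets them in $X_2^b$ and $X_2^bg_2$ respectively.

A map $g$ whose multiplier has exponent of parity $a$ lies in exactly one translate of $X_1^a$, namely the translate by $g(m_1)-m_1$. If $g\in X_2^b$ has multiplier $t^j$, then
\[
g(m_1)-m_1=m_2-m_1+t^jx,\qquad gg_2(m_1)-m_1=m_2-m_1+t^jy,
\]
where
\[
x=m_1-m_2=-\frac{d_1+td_2}{1+t},\qquad y=tm_1-m_2=-\frac{t(d_1+d_2)}{1+t}.
\]
Put $\eta(z)=\sum_{j=0}^3\zeta^{t^{2j}z}$. Up to a scalar of modulus one and complex conjugation, we conclude that
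\[
H(d)=\begin{pmatrix}\eta(x)&-\eta(ty)\\-\eta(y)&\eta(tx)\end{pmatrix}.
\]
Replacing $\zeta$ by $1$ gives the untwisted matrix, which has rank $1$.

Since $\eta$ never vanishes, $H(d)\neq0$. The product $\eta(x)\eta(tx)$ depends only on $x^8$, so $\det H(d)=0$ if $x^8=y^8$. Conversely, suppose that $\eta(x)\eta(tx)=\eta(y)\eta(ty)$. Each side is a sum of sixteen $p$th roots of unity and $p>32$, so the multisets $\{x(t^{2i}+t^{2j+1})\}$ and $\{y(t^{2i}+t^{2j+1})\}$, with $0\leqslant i,j\leqslant3$, coincide. Now
\[
\sum_{i,j}(t^{2i}+t^{2j+1})^8=16\,(1+70t^4+t^8)=-2^6\cdot17\neq0\quad\text{in }\F_p .
\]
Comparing sums of eighth powers therefore gives $x^8=y^8$, which says that $[d]\in Z$.
\end{proof}

\subsection{Inserting twists}
Fix an integer $k\geqslant 1$, depending on $p$, such that all nonzero singular values of the finitely many matrices in Lemma~\ref{lem:rank}, for both values of $t$, exceed $2/k$. Write $\one_Z$ for the indicator function of $Z$. In the rest of this section, $O(1)$ denotes a quantity bounded by an absolute constant.

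\begin{lem}\label{lem:insert}
There is a universal sign $\kappa$ with the following property. Let $\beta=\beta_1\beta_2$ close to a knot $K$, and suppose that $d\rho(\beta)=d\neq0$. Let $K_\theta$ be the closure of $\beta_1\theta\beta_2$.
\begin{enumerate}[label=(\roman*)]
\item If $\theta=(\sigma_i^{8\epsilon k}\sigma_j^{8\epsilon k})^m$ with $\{i,j\}=\{1,2\}$, $\epsilon=\pm1$ and $m\geqslant1$, then
\[
\tau(K_\theta,\chi_d)-\tau(K,\chi_d)=2\kappa\epsilon m\bigl(\one_Z([d\rho(\beta_1)])-1\bigr)+O(1).
\]
\item If $\theta$ is a power of $\sigma_i^8$, then $\tau(K_\theta,\chi_d)-\tau(K,\chi_d)=O(1)$.
\end{enumerate}
\end{lem}
\begin{proof}
By Theorem~\ref{thm:CG}(iii) we may replace $\tau$ by $\sigma$. Consider (i), and assume that $(i,j)=(1,2)$; the other order only replaces $H$ by $-H^*$ below.

Take a product neighbourhood $S\times I\subset\Sigma(K)$ of the page between $\beta_1$ and $\beta_2$. Each of the $2km$ factors $\sigma_1^{8\epsilon}$ or $\sigma_2^{8\epsilon}$ of $\theta$ gives a pair of curves on its own level of $S\times I$. Attaching 2-handles to all these curves, with framing $-\epsilon$ relative to the page, gives a cobordism $W$ from $\Sigma(K)$ to $\Sigma(K_\theta)$. The character $\chi_d$ extends over $W$. Its restriction to $\Sigma(K_\theta)$ is again $\chi_d$, since the two agree on a page and a page carries the first homology.

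The twisted intersection form of $W$ descends to $H_2(W;\C_{\chi_d})/H_2(\Sigma(K);\C_{\chi_d})$. This is a subspace of the space $\C^{4km}$ spanned by the cores of the handles. Write an element of $\C^{4km}$ as $x=(x_\nu)$, with one row vector $x_\nu\in\C^2$ for each level. The levels fall into $2m$ runs of length $k$, which lie alternately over $c_1$ and $c_2$. Let $a_1,b_1,\dots,a_m,b_m$ be the sums of the $x_\nu$ over these runs, and put $A_j=a_1+\dots+a_j$.

If $A_m=0$ and $\sum b_j=0$, then the cores can be closed up by vertical annuli in $S\times I$. These conditions define a subspace $E$ of codimension four in $\C^{4km}$, so $\sign_{\chi_d}W$ differs from the signature of $E$ by at most four. Just below level $\nu'$, the annuli carry the cycle $\sum_{\nu<\nu'}x_\nu$ in $S$. Hence the self-intersection of $x\in E$ is $-\epsilon q(x)$, where
\[
q(x)=\sum_\nu|x_\nu|^2\pm\sum_{\nu<\nu'}\langle x_\nu,x_{\nu'}\rangle
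=\sum_\nu|x_\nu|^2\pm2\,\mathrm{Re}\sum_{j=1}^mA_jHb_j^*,\qquad H=H(d\rho(\beta_1)).
\]
For the second equality we used that the pairing on $S$ is skew-Hermitian, that it vanishes on curves lying over the same $c_i$, and that $a_{j+1}+\dots+a_m=-A_j$.

Take the last expression as the definition of $q$, and drop the condition $\sum b_j=0$. This changes the signature by at most two. The vectors with all $a_j=b_j=0$ split off as a positive definite summand. Its complement consists of the vectors that are constant on runs, and there
\[
q=\frac1k\sum_{j=1}^m|b_j\pm kA_jH|^2+\sum_{j=1}^m\Bigl(\frac1k|A_j-A_{j-1}|^2-k|A_jH|^2\Bigr),\qquad A_0=A_m=0.
\]
In an orthonormal eigenbasis of $HH^*$, the second sum splits into two forms of dimension $m-1$, one for each singular value of $H$. A zero singular value gives a positive definite form. A nonzero one gives a negative definite form, by the choice of $k$ and the inequality $\sum|A_j-A_{j-1}|^2\leqslant4\sum|A_j|^2$. Thus
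\[
\sign_{\chi_d}W=-\epsilon\,(4km-2m\rank H)+O(1).
\]
The same computation with trivial coefficients gives $\sign W=-\epsilon(4km-2m)+O(1)$. Part (i) now follows from Lemma~\ref{lem:rank}, with $\kappa$ absorbing the orientation conventions.

In (ii) all the curves lie over one $c_i$. Then $q=\sum|x_\nu|^2$ for both systems of coefficients, and the two signatures agree up to $O(1)$.
\end{proof}

\subsection{Substitutions}
Let $m$ be a multiple of $4$, to be chosen below. Put $a=8k$ and $\theta=(\sigma_1^a\sigma_2^a)^m$, and consider the two words
\[
v_0=\sigma_1^{2m(a-1)+1},\qquad v_1=\sigma_1(\sigma_1^{a-2}\sigma_2^{-1})^{2m},
\]
which have the same length. From $\sigma_2^a=\delta^2\cdot\delta^{-1}\sigma_1^a\delta^{-1}$ we get $\sigma_1^{-1}(\sigma_1^a\sigma_2^a)\sigma_1=\delta^2(\sigma_1^{a-2}\sigma_2^{-1})^2$. Therefore
\begin{equation}\label{eq:blocks}
v_0=(\sigma_1^8)^{m(a-1)/4}\,\sigma_1,\qquad v_1=\delta^{-2m}\,\theta\,\sigma_1 .
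\end{equation}
In particular, $v_0$ and $v_1$ have the same images as $\sigma_1$ in the symmetric group $S_3$ and in $\PGL$. From now on $\rho$ and $M(w)$ take values in $\PGL$.

\begin{prop}\label{prop:switch}
If $m$ is large enough, the following holds. Let $M\in\PGL$ be an involution, and let $\Lambda$ be the left-hand side of one instance of (A) or (B), regarded as a function of the word.
\begin{enumerate}[label=(\alph*)]
\item There is a set $\mathcal{G}\subset\PGL$, meeting both cosets of $\PSL$, such that
\[
\kappa\Lambda(w_1)>\kappa\Lambda(w_0)
\]
whenever $w_i=w'v_iw''$ are words with $K(w_i)$ a knot, $M(w_i)=M$ and $\rho(w')\in\mathcal{G}$.
\item If $\Lambda$ comes from (A), then the same statement holds, with another set $\mathcal{G}$, for palindromes $w_i=w'v_i\,u\,v_i^r(w')^r$.
\end{enumerate}
\end{prop}
\begin{proof}
We first record an observation. Suppose we are given lines $L,L_1,L_2$ and eight-element sets $Y_1,Y_2\subset\mathbb{P}^1$ such that, for each $i$, either $L_i\neq L$ or $L_*\notin Y_i$. Then each coset of $\PSL$ contains an element $Q$ with
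\begin{equation}\label{eq:steer}
LQ=L_*,\qquad L_1Q\notin Y_1,\qquad L_2Q\notin Y_2.
\end{equation}
Indeed, choose $Q$ in the coset with $LQ=L_*$, and multiply it by the $p$ unipotent elements fixing $L_*$. These act simply transitively on the other lines, so at most $16$ of them fail.

Let $w$ be obtained from $w_i$ by putting $\sigma_1$ in place of $v_i$ and, in (b), of $v_i^r$. Write $Q=\rho(w')$. The powers of $\delta^2$ arising from~\eqref{eq:blocks} cancel in $w_1\iota(w_1)$. So both braids $w_i\,\iota(w_i)$ are obtained from $w\,\iota(w)$ by insertions as in Lemma~\ref{lem:insert}, with equally many of each sign $\epsilon$. The insertions for $w_0$ change $f_t$ by $O(1)$.

(a) For $w_1$ we insert $\theta$ after the prefix $w'$, and $\iota(\theta)$ after the prefix $w\,\iota(w')$. By Lemma~\ref{lem:matrices}(i), these prefixes have images $Q$ and $MQC$. Hence passing from $w_0$ to $w_1$ changes $f_t(L)$ by $2\kappa m\,n(L)+O(1)$, where
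\[
n(L)=\one_Z(LQ)-\one_Z(LMQC).
\]
Since $\sum_Ln(L)=0$, it changes $F_t/p$ by $O(1)$.

Suppose that $\Lambda$ involves the lines $L$ and $L'$, where we put $L'=L$ for (A). Let $\mathcal{G}$ be the set of solutions of~\eqref{eq:steer} with $L_1=LM$, $L_2=L'M$ and $Y_1=Y_2=ZC$. The observation applies because $L_*\notin ZC$. For $Q\in\mathcal{G}$ we have $n(L)=1$ and $n(L')\geqslant0$. So $\kappa\Lambda$ increases by at least $2m+O(1)$, which is positive for large $m$.

(b) There are now two further insertions. We insert $\theta^r$ after the prefix $\pi=w\,((w')^r)^{-1}$, and $\iota(\theta^r)$ after the prefix $w\,\iota(\pi)$. By Lemma~\ref{lem:matrices}(i), these prefixes have images
\[
MC\cdot RQR=MJQR\qquad\text{and}\qquad M\cdot MJQR\cdot C=JQJ.
\]
So $f_t(L)$ changes by $2\kappa m\,n(L)+O(1)$, where now
\[
n(L)=\one_Z(LQ)+\one_Z(LMJQR)-\one_Z(LMQC)-\one_Z(LJQJ).
\]
Let $\mathcal{G}$ be the set of solutions of~\eqref{eq:steer} with $(L_1,Y_1)=(LM,ZC)$ and $(L_2,Y_2)=(LJ,ZJ)$. The observation applies because $L_*\notin ZC$ and, by Lemma~\ref{lem:matrices}(iii), $LJ\neq L$. For $Q\in\mathcal{G}$ we have $n(L)\geqslant1$, and we conclude as before.
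\end{proof}

\section{Almost all knots in $\Sc$ are not slice}\label{sec:count}

Let $N$ be odd. We treat two random models, corresponding to the two parts of Theorem~\ref{thm:main}. In model (a), $w$ is a uniformly random word of length $N$, and we call all of $w$ its \emph{free part}. In model (b), $w=uxu^r$, where $x$ is a uniformly random letter and the \emph{free part} $u$ is an independent uniformly random word of length $(N-1)/2$.

\begin{lem}\label{lem:equi}
Let $\mathcal{Q}\subset\mathcal{P}$ be finite, and choose $t=t_p^{\pm1}$ for each $p\in\mathcal{Q}$. The image $\Gamma$ of $B_3$ in $S_3\times\prod_{p\in\mathcal{Q}}\PGL$ contains $\Gamma_0=A_3\times\prod_{p\in\mathcal{Q}}\PSL$ with index two. As $n\to\infty$, the image of a uniformly random word of length $n$ becomes equidistributed on the coset of $\Gamma_0$ given by the parity of $n$.
\end{lem}
\begin{proof}
The elements $\rho(\sigma_1)$ and $\rho(\sigma_2)$ have order $8$. Their fixed points are $[0:1],[1+t:-1]$ and $[1:0],[t:-1-t]$ respectively, and these are distinct because $1+t+t^2\neq0$. So the group they generate fixes no point over $\overline{\F}_p$, is not dihedral, and is not $A_4$, $S_4$ or $A_5$. By Dickson's classification~\cite[II.8.27]{Hup}, it contains $\PSL$.

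Both generators have the non-square determinant $-t$. It follows that the braids of even exponent sum map into $\Gamma_0$ and onto each of its factors. The factors are pairwise non-isomorphic simple groups, so these braids map onto $\Gamma_0$. Finally, the random walk on $\Gamma$ with steps $\sigma_1$ and $\sigma_2^{-1}$ is irreducible, and it has period two because $\Gamma_0$ is the commutator subgroup of $\Gamma$.
\end{proof}

In particular, in both models the probability that $K(w)$ is a knot tends to $2/3$.

\begin{lem}\label{lem:admissible}
In both models, for every finite $\mathcal{Q}\subset\mathcal{P}$,
\[
\limsup_{N\to\infty}\ \Pr\bigl(w\text{ is $p$-admissible for no }p\in\mathcal{Q}\bigr)\leqslant\prod_{p\in\mathcal{Q}}\Bigl(1-\frac1{p+1}\Bigr).
\]
\end{lem}
\begin{proof}
Fix the parity of the length of the free part and, in model (b), the letter $x$. By Lemma~\ref{lem:equi}, in the limit the images of the free part for different $p$ are independent, and each is uniform on a coset of $\PSL$. By Lemma~\ref{lem:matrices}(ii), it remains to show that $M(w)$ is then an involution with probability at least $1/(p+1)$.

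Each coset has $p(p^2-1)/2$ elements. Its involutions form a single $\PSL$-conjugacy class, of size $p(p+1)/2$ or $p(p-1)/2$. This settles model (a).

In model (b), Lemma~\ref{lem:matrices}(i) gives $M(w)=\rho(u)Y\rho(u)^{-1}J$, where $Y=\rho(x)R$. We have $Y^2=1$ because $x=x^r$, and $Y\neq1$ because $\rho(x)$ has order $8$. So $\rho(u)Y\rho(u)^{-1}$ is uniform among the involutions in the coset of $Y$, and $M(w)$ is an involution when this element commutes with $J$ and differs from it. As $J$ fixes no line, its centraliser is dihedral of order $2(p+1)$, with $(p+1)/2$ non-central involutions in each coset. The probability is therefore at least $1/p$.
\end{proof}

\begin{lem}\label{lem:sperner}
Fix $p\in\mathcal{P}$. In model (a), the probability that $w$ is $p$-admissible, $K(w)$ is a knot and one of (A), (B) fails tends to zero. In model (b), the same holds for the failure of (A).
\end{lem}
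\begin{proof}
There are finitely many choices of $t=t_p^{\pm1}$, of an involution $M$ and of an expression $\Lambda$. So it suffices to fix these and to bound the probability that $K(w)$ is a knot with $M(w)=M$ and $\Lambda(w)=0$. Take $v_0,v_1$ and $\mathcal{G}$ from Proposition~\ref{prop:switch}, and let $n_1$ be the length of the $v_i$. By Lemma~\ref{lem:equi}, we can choose $n_0$ so that the words of length $n_0$ represent a whole coset of $\PSL$.

Cut the free part of $w$ into consecutive segments of length $n_0+n_1$, ignoring any remainder. Call a segment \emph{active} if its last $n_1$ letters spell $v_0$ or $v_1$, and the prefix of $w$ that precedes those letters has image in $\mathcal{G}$. Since $\mathcal{G}$ meets both cosets, each segment is active with probability at least $2^{-n_0-n_1}$, whatever the earlier segments are. Hence the number $s$ of active segments tends to infinity in probability.

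Exchanging $v_0$ and $v_1$ in an active segment does not change the set of active segments, the element $M(w)$, or the permutation of $w$. These exchanges therefore partition the sample space into cubes $\{0,1\}^s$. On a cube consisting of knots with $M(w)=M$, the function $\kappa\Lambda$ is strictly increasing in every coordinate, by Proposition~\ref{prop:switch}. Its zeros thus form an antichain. By Sperner's theorem they make up a fraction at most $2^{-s}\binom{s}{\lfloor s/2\rfloor}$ of the cube, and this tends to zero as $s\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Call $p\in\mathcal{P}$ a \emph{witness} for a knot $K(w)$ if $w$ is $p$-admissible and satisfies (A) and, in model (a), also (B). By Proposition~\ref{prop:criterion}, a knot with a witness has infinite order in model (a). In model (b) it is not slice, so it has order two by Section~\ref{subsec:words}.

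By Lemmas~\ref{lem:admissible} and~\ref{lem:sperner}, the probability that $K(w)$ is a knot with no witness in a finite set $\mathcal{Q}$ has upper limit at most $\prod_{p\in\mathcal{Q}}(1-1/(p+1))$. Since $\sum_{p\in\mathcal{P}}1/p$ diverges, this product can be made arbitrarily small. As $K(w)$ is a knot with probability tending to $2/3$, parts (a) and (b) follow.

The product can still be made small if $\mathcal{Q}$ is required to avoid a given finite set of primes. So in either model we can choose knots $K(w_1),K(w_2),\dots$ such that $K(w_j)$ has a witness dividing none of the orders $|H_1(\Sigma(K(w_i)))|$ with $i<j$. Consider a nontrivial linear combination of these knots, with coefficients in $\Z$ in model (a) and in $\{0,1\}$ in model (b). After changing its sign if necessary, it has the form $nK(w_j)\#K'$, where $n\geqslant1$ and $K'$ involves only the earlier knots. By Proposition~\ref{prop:criterion} it is not slice. This proves the last assertion.
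\end{proof}

\section{More non-slice Turk's head knots}\label{sec:turk}

For $n$ prime to $3$, let $K_n$ be the closure of $\gamma^n$, where $\gamma=\sigma_1\sigma_2^{-1}$. When $n$ is odd, its string $(3^{[n]})$ lies in $\Sc$. In this section we use the triple branched cover $\Sigma_3(K)$ and the reduced twisted Alexander polynomials $\widetilde\Delta_K^\chi\in\mathbb{Q}(\zeta)[T^{\pm1}]$ of its characters of order $p$~\cite{KL,HKL}. Such a polynomial is a \emph{norm} if it equals $h\bar h$ up to a unit, where the bar inverts $T$ and $\zeta$.

We need two results. First, if $K$ is slice, then $H_1(\Sigma_3(K))$ has an invariant metaboliser such that $\widetilde\Delta_K^\chi$ is a norm for every $\chi$ of odd prime order vanishing on it~\cite{KL}. Second, for $p\in\{11,17,23\}$, every invariant metaboliser of $H_1(\Sigma_3(K_p))$ is annihilated by a character $\chi$ of order $p$ for which $\widetilde\Delta_{K_p}^\chi$ is not a norm~\cite[Section~3]{AMMMPS}.

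\begin{prop}
If $p\in\{11,17,23\}$ and $m$ is prime to $6p$, then $K_{pm}$ is not slice.
\end{prop}
\begin{proof}
The Burau representation gives the Alexander polynomial
\[
\Delta_{K_n}(t)\doteq\prod_{\xi^n=1,\ \xi\neq1}\bigl(t^2+(\xi+\xi^{-1}-1)t+1\bigr).
\]
Thus $|\Delta_{K_n}(\omega)|=n^2$ for $\omega=e^{2\pi i/3}$, and $H_1(\Sigma_3(K_n))$ has order $n^4$. Dividing by the rotation of order $m$ about the braid axis gives an equivariant map $\Sigma_3(K_{pm})\to\Sigma_3(K_p)$ of degree $m$. Since $p\nmid m$, it induces an isomorphism on $p$-primary homology that preserves the linking form up to a unit. Hence any invariant metaboliser for $K_{pm}$ is annihilated by the pullback $\chi'$ of a character $\chi$ for which $\widetilde\Delta_{K_p}^\chi$ is not a norm. It suffices to show that $\widetilde\Delta_{K_{pm}}^{\chi'}$ is not a norm either.

Take the Fox Jacobian of $\gamma^p$ in the free basis $\mu_1,\mu_2,\mu_1\mu_2\mu_3$, and delete the row and column of the last generator, which is fixed by every braid. Evaluating in the 3-dimensional representation associated with $\chi$ gives a $6\times6$ matrix $B$ over $\Z[\zeta][T^{\pm1}]$. By the chain rule, the corresponding matrix for $\gamma^{pm}$ and $\chi'$ is $B^m$. The two twisted polynomials are obtained from $\det(I-B)$ and $\det(I-B^m)$ by dividing by the same polynomial, which has degree four. Therefore
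\[
\widetilde\Delta_{K_{pm}}^{\chi'}\doteq\widetilde\Delta_{K_p}^\chi\cdot\Phi,\qquad \Phi=\det(I+B+\dots+B^{m-1}).
\]

Modulo $1-\zeta$, the representation becomes the sum of the abelian representations sending a meridian to $\omega^jT^{1/3}$, for $j=0,1,2$. Since $\Delta_{K_p}\equiv(t^2+t+1)^{p-1}\pmod p$, we obtain
\[
\det(I-B)\doteq(T-1)^{2p}\qquad\text{and}\qquad\Phi(1)\equiv\pm m^4\not\equiv0\pmod{1-\zeta}.
\]
The knot $K_p$ is fibred of genus $p-1$, so $\widetilde\Delta_{K_p}^\chi$ has degree $2p-4$, and $\det(I-B)$ has degree $2p$ before reduction as well. All of its roots are therefore congruent to $1$ at the primes above $p$, and so none of them is a root of $\Phi$.

Since $\widetilde\Delta_{K_p}^\chi$ is self-conjugate and is not a norm, it has a self-conjugate irreducible factor of odd multiplicity. This factor does not divide $\Phi$, so it also has odd multiplicity in $\widetilde\Delta_{K_{pm}}^{\chi'}$, which is therefore not a norm.
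\end{proof}

\end{document}
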